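\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Detection Thresholds for the Friedman--Rafsky Test]{Detection Thresholds for the Friedman--Rafsky Test in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-sample tests built on the minimum spanning tree have zero Pitman efficiency. Simulations nevertheless suggest that their detection threshold approaches the parametric rate as the dimension $d$ grows, and the rate $N^{-\frac12+\frac1d}$ has been proposed.

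This paper determines the threshold and the limiting power of the Friedman--Rafsky and Chen--Friedman tests in every sufficiently high fixed dimension, for smooth parametric families and non-degenerate directions. The correct rate is $N^{-\frac12+\frac2d}$. With unequal sample proportions, the Friedman--Rafsky test attains it in one direction. In the opposite direction its power drops to zero, and recovers at an explicit multiple of $N^{-\frac2d}$. The main step is a second-order expansion for the vertex degrees of the Euclidean minimum spanning tree under a non-uniform density, proved using near-critical continuum percolation. Weaker bounds, which already show both phenomena, hold for every $d\ge 9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_{N_1}$ and $Y_1,\dots,Y_{N_2}$ be independent random samples from unknown continuous distributions $F$ and $G$ on $\R^d$, and consider testing
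\[
H_0:F=G\quad\text{versus}\quad H_1:F\ne G.
\]
The dimension is fixed and $N=N_1+N_2\to\infty$. The proportions $p=N_1/N$ and $q=N_2/N$ converge to limits in $(0,1)$, which are denoted by the same letters. We ask how close $F$ and $G$ can be while the tests based on the minimum spanning tree (MST) still tell them apart.

\subsection{Two-Sample Tests Based on the Minimum Spanning Tree}

Let $T_N$ be the number of edges of the Euclidean MST of the pooled sample that join different samples. This statistic is due to Friedman and Rafsky \cite{FR}. Henze and Penrose \cite{HP} showed that under $H_0$ the variable $(T_N-2pqN)/\sqrt N$ is asymptotically normal with variance
\[
\sigma_d^2=4p^2q^2+pq(p-q)^2v_d,
\]
where $v_d>0$ is the variance of the limiting degree distribution of the MST \cite{SSE}. The \emph{FR test} rejects when $T_N<2pqN+z_\alpha\sigma_d\sqrt N$, where $z_\alpha=\Phi^{-1}(\alpha)$.

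Chen and Friedman \cite{CF} use instead the numbers $R_1,R_2$ of edges within the two samples. Their statistic is the squared Mahalanobis distance of $(R_1,R_2)$ from its mean, with the mean and covariance computed under random permutation of the labels. The \emph{CF test} rejects when this exceeds the chi-squared quantile $\chi^2_{2,1-\alpha}$.

\subsection{Local Power of Graph-Based Tests}

Bhattacharya \cite{B19} proved that neither test has power against $O(N^{-\frac12})$ alternatives. He also observed that their power against scale changes rises quickly with the dimension, and suggested that the threshold for such alternatives lies around $N^{-\frac12+\frac1d}$ (see the spherical normal example in \cite{B19}).

Results of this kind have since been obtained for nearest-neighbor graphs. For the $K$-NN test with $K$ fixed, the threshold is $N^{-\frac14}$ when $d\le8$, and can be $N^{-\frac12+\frac2d}$ or $N^{-\frac2d}$ when $d\ge9$, depending on the direction \cite{B20}. Kanekar \cite{Kan} allows $K$ to grow, and Chen \cite{Chen} treats the $1$-NN graph for Gaussian data with $d\asymp\log N$. For the MST, \cite{B20} gives a conditional central limit theorem, and Sekeh et al.\ \cite{SNMH} bound the bias of $T_N$. To our knowledge, the behavior in dimensions $d\ge 9$ had not been established for the FR test.

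The obstacle is that the MST is not a short-range graph. A pair at distance $r$ is an edge exactly when its endpoints lie in different clusters of the graph formed by all pairs at distance less than $r$. These clusters are arbitrarily large when $r$ is near the percolation threshold. The signal, on the other hand, is a correction of order $N^{-\frac2d}$ to the mean degree, and stabilization arguments do not resolve an effect this small.

\subsection{Summary of Results}

\begin{enumerate}
\item[1.] Theorem \ref{thm:main} gives the detection thresholds and the limiting power of both tests for all $d\ge d_0$, where $d_0$ is an absolute constant. It confirms the blessing of dimensionality predicted in \cite{B19}, with $\frac2d$ in place of $\frac1d$.
\item[2.] Theorem \ref{thm:nine} covers every $d\ge9$. The tests are powerless below $N^{-\frac12+\frac1d}$. For a family of Student distributions they do beat $N^{-\frac14}$, and the FR test is asymptotically biased.
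\item[3.] Theorem \ref{thm:degree} is the geometric result behind Theorem \ref{thm:main}. It identifies the leading term by which the mean degree in the MST departs from $2$.
\end{enumerate}

The proofs are in the appendices. Their one deep external input is the infrared and susceptibility bounds of Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM} for subcritical continuum percolation.

\section{Preliminaries}

For a finite set $S$ with distinct inter-point distances, write $\cT(S)$ for its MST and $\deg(x)$ for degrees in $\cT(S)$. For a function $g$, put
\[
H_g(S)=\sum_{x\in S}g(x)(\deg(x)-2).
\]
We use three standard facts \cite{SSE,HP}.
\begin{itemize}
\item[(F1)] Degrees are bounded by a constant depending only on $d$. So is the number of edges that change when one point is added or deleted.
\item[(F2)] The open ball having an edge as a diameter contains no vertex. Hence, if an edge at $y$ is longer than $\rho$, one of a bounded number of fixed balls of radius $\rho/4$ in $B(y,\rho)$ contains no vertex.
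\item[(F3)] For $N$ i.i.d.\ points with any density, $N^{-1}\sum_x(\deg(x)-2)^2\to v_d$ in probability.
\end{itemize}

An \emph{envelope} is a function $\omega:\R^d\to[1,\infty)$ such that $\omega(y)\le K\omega(x)$ whenever $|x-y|\le1$, for some constant $K$.

\begin{assumption}\label{ass}
The densities $f(x|\theta)$ are positive. There is an envelope $\omega$ such that, for $\theta$ in a neighborhood of $\theta_1$:
\begin{enumerate}
\item[(a)] the derivatives $\partial_x^j\partial_\theta^k\log f(x|\theta)$ with $j\le3$, $k\le2$ and $j+k\ge1$ are continuous and bounded by $\omega(x)$;
\item[(b)] $\sup_\theta\int f(x|\theta)^{3/4}\omega(x)^k\,dx<\infty$ for every $k$.
\end{enumerate}
\end{assumption}

This covers the usual parametrizations of the normal family. We take $F$ and $G$ to have densities $f(\cdot|\theta_1)$ and $f(\cdot|\theta_2)$, where
\begin{equation}\label{eq:alt}
\theta_2=\theta_1+\delta_Nh,\qquad 0<\delta_N\to0,
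\end{equation}
and $h$ is a fixed vector. Let $\eta(x)=\langle h,\nabla_\theta\log f(x|\theta_1)\rangle$ be the score in direction $h$.

\begin{defn}
A positive density $f\in C^2$ and a function $g\in C^3$ form a \emph{regular pair} with envelope $\omega$ if $|\nabla^j\log f|\le\omega$ for $j=1,2$, $|\nabla^jg|\le\omega$ for $0\le j\le3$, and $\int f^{3/4}\omega^k\le K_k<\infty$ for every $k$. For such a pair, define
\[
\Lambda(f,g)=\int f^{-2/d}\langle\nabla f,\nabla g\rangle\,dx.
\]
\end{defn}

Throughout, $d\ge9$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d$, $K$, $(K_k)$, the limit $p$ and the direction $h$, unless stated otherwise. On $B(y,1/\omega(y))$ we have $f\asymp f(y)$ and $\omega\asymp\omega(y)$. Integrating $f^{3/4}\omega^d$ over this ball shows that $f\lesssim1$. We write $\cP_N$ for a Poisson process of intensity $Nf$, and $B_r=B(0,r)$.

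\section{Detection Thresholds}

\subsection{Limiting Power in High Dimensions}

The thresholds depend on the family through
\[
b=\Lambda(f(\cdot|\theta_1),\eta)\qquad\text{and}\qquad J=\int\eta(x)^2f(x|\theta_1)\,dx.
\]

\begin{thm}\label{thm:main}
There is $d_0$ such that for every $d\ge d_0$ the following holds, with a constant $c_d\in(0,\infty)$ depending only on $d$. Suppose Assumption \ref{ass} holds and $b\ne0$, and consider the alternatives \eqref{eq:alt}.
\begin{enumerate}
\item[(a)] If $N^{\frac12-\frac2d}\delta_N\to\kappa\in[0,\infty)$, the limiting powers of the FR and CF tests are, respectively,
\[
\Phi\Big(z_\alpha+\frac{pq(q-p)c_d\,b\,\kappa}{\sigma_d}\Big)
\quad\text{and}\quad
\P\Big(\chi_2^2\Big(\frac{pq\,c_d^2b^2\kappa^2}{v_d}\Big)>\chi^2_{2,1-\alpha}\Big).
\]
\item[(b)] If $N^{\frac12-\frac2d}\delta_N\to\infty$, the power of the CF test tends to $1$. So does the power of the FR test if $(q-p)b>0$.
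\item[(c)] Suppose $N^{\frac12-\frac2d}\delta_N\to\infty$ and $(q-p)b<0$, and let
\[
\kappa_*=\frac{c_d|(q-p)b|}{2pqJ}.
\]
The power of the FR test tends to $0$ if $\limsup N^{\frac2d}\delta_N<\kappa_*$, and to $1$ if $\liminf N^{\frac2d}\delta_N>\kappa_*$.
\end{enumerate}
\end{thm}

\subsection{Bounds in Every Dimension $d\ge9$}

\begin{thm}\label{thm:nine}
Let $d\ge9$.
\begin{enumerate}
\item[(a)] Under Assumption \ref{ass}, if $\delta_N=o(N^{-\frac12+\frac1d})$, the power of both tests tends to $\alpha$.
\item[(b)] Let $f(x|\theta)\propto(1+|x|^2)^{-\theta}$, $\theta_1=d$ and $h=\pm1$. Suppose $N^{-\frac12+\frac2d}\ll\delta_N\le N^{-\frac14}$. Then the power of the CF test tends to $1$. The power of the FR test tends to $1$ if $(q-p)h>0$, and to $0$ if $(q-p)h<0$.
\end{enumerate}
\end{thm}

\subsection{The Degrees of the Minimum Spanning Tree}

\begin{thm}\label{thm:degree}
For every $d\ge d_0$ there is $c_d\in(0,\infty)$ such that
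\[
\E H_g(\cP_N)=N^{1-\frac2d}\big(c_d\Lambda(f,g)+o(1)\big),
\]
uniformly over regular pairs $(f,g)$ with given constants $K$ and $(K_k)$.
\end{thm}

This is the constant $c_d$ of Theorem \ref{thm:main}. Since it is positive, the tree places a slight excess of its edges where the density is high. If one sample is over-represented there, its points have larger degrees, and the tests detect this.

The proof has three parts. First, Kruskal's algorithm expresses $H_g$ as a sum over mergers of clusters, and mergers of any bounded size can be expanded directly (Appendix \ref{app:degree}). Second, the large mergers are controlled by percolation estimates in a slowly varying intensity (Appendix \ref{app:perc}). Third, the sign of $c_d$ is read off from the Student distribution, which stereographic projection maps to the uniform distribution on the sphere (Appendix \ref{app:student}).

\section{Applications}

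\begin{example}[Spherical Normal]
Let $F=N(0,\mathrm I)$ and $G=N(0,(1+\delta_Nh)^2\mathrm I)$ with $h=\pm1$ and $d\ge d_0$. This is the scale problem of \cite{B19}. Assumption \ref{ass} holds with $\omega=C(1+|x|^2)$. Here $\eta(x)=h(|x|^2-d)$, so
\[
b=-4\pi dh\Big(\frac d{d-2}\Big)^{1+\frac d2},\qquad J=2d.
\]
The CF test has threshold $N^{-\frac12+\frac2d}$ for both signs of $h$. If $p\ne q$, the FR test has this threshold when the smaller sample is the more dispersed one, which is the case simulated in \cite{B19}. When the larger sample is more dispersed, the threshold is $\kappa_*N^{-\frac2d}$. Between these two scales the test rejects with probability tending to zero.
\end{example}

\section{Discussion}

In high dimensions the two tests use the same signal, a difference between the mean degrees of the two samples. The CF test responds to it whatever its sign. The one-sided FR test can be defeated by it when the samples are unbalanced, which is a reason to prefer the CF test.

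The sharp results have limits. The constant $d_0$ is not explicit, because the dimension required in \cite{HHLM} is not, and our choice of exponents also uses $d\ge10^4$. We expect Theorem \ref{thm:main} to hold for all $d\ge9$, but for $9\le d<d_0$ we prove only Theorem \ref{thm:nine}. Dimensions $d\le8$ are not treated, and the threshold is not determined in directions with $b=0$.

\appendix

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:nine}}

This appendix deduces both theorems from Theorem \ref{thm:degree} and Lemma \ref{lem:student}.

\begin{lem}\label{lem:basic}
Let $\cZ$ consist of $N$ i.i.d.\ points with density $f$. Uniformly over regular pairs:
\begin{enumerate}
\item[(a)] $H_g(\cZ)=\E H_g(\cP_N)+O_P(N^{\frac12+\gamma})$ for every $\gamma>0$;
\item[(b)] $H_g(\cZ)=O_P(N^{1-\frac1d})$ and $\sum_{yz\in\cT(\cZ)}g(y)g(z)=\sum_{x\in\cZ}g(x)^2+o_P(N)$.
\end{enumerate}
\end{lem}

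\begin{proof}
Let $\Omega$ be the maximum of $\omega$ over the points. All moments of $\omega$ under $f$ are bounded, so
\begin{equation}\label{eq:Omega}
\E\Omega^k=O(N^\gamma)\quad\text{for all }k,\gamma>0,
\end{equation}
for both $\cZ$ and $\cP_N$. By (F1), adding a point $x$ changes $H_g$ by $O(\Omega+\omega(x))$. The Poincar\'e inequality \cite{LP} gives $\operatorname{Var}H_g(\cP_N)=O(N^{1+\gamma})$. The sets $\cZ$ and $\cP_N$ can be coupled to differ in $O_P(\sqrt N)$ points. This proves (a).

For (b), put $a=(Nf(y))^{-1/d}$. By (F2), a sample point at $y$ has an edge longer than $\rho$ with probability at most $C\exp(-c\min\{\rho,1/\omega(y)\}^d/a^d)$. Hence the expected sum of $\min\{|y-z|,1\}$ over its edges $yz$ is $O(a\omega(y))$. Since $|g(y)-g(z)|\lesssim(\omega(y)+\omega(z))\min\{|y-z|,1\}$,
\[
\E\sum_{yz\in\cT(\cZ)}|g(y)-g(z)|\lesssim N^{1-\frac1d}\int f^{1-\frac1d}\omega^2\lesssim N^{1-\frac1d}.
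\]
Root the tree at a vertex $o$, and let $x'$ denote the parent of $x$. Then $H_g=\sum_{x\ne o}(g(x')-g(x))-2g(o)$, and the sum of $g(y)g(z)$ over edges is $\sum_{x\ne o}g(x)g(x')$. Both claims now follow from \eqref{eq:Omega}.
\end{proof}

Give the $i$-th pooled observation its label $c_i\in\{1,2\}$, and put $\xi_i=\mathbf 1\{c_i=2\}-q$. Define
\[
A=\sum_i(\deg(i)-2)\xi_i,\qquad Q=\sum_{ij\in\cT}\xi_i\xi_j.
\]
These are essentially the difference and weighted edge counts (see \cite{CCS,Chen}). Since $\sum_i\xi_i=0$,
\begin{equation}\label{eq:T}
T_N=2pq(N-1)+(p-q)A-2Q,
\end{equation}
while $R_1=p^2(N-1)-pA+Q$ and $R_2=q^2(N-1)+qA+Q$. Thus the CF statistic is the squared Mahalanobis distance of $(A,Q)$ from its permutation mean.

Write $f_j=f(\cdot|\theta_j)$, and let $\epsilon_N\to0$ be the total variation distance between $f_1$ and $f_2$. The pooled sample can be coupled with a sample from $f_1$ so that they differ in $o_P(N)$ points. By (F1), the limit in (F3) therefore persists under \eqref{eq:alt}. The moment formulas in \cite[Lemma 2.1]{CF} then show that the permutation mean of $(A,Q)$ is $O(1)$, and that its permutation covariance divided by $N$ converges in probability to
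\[
\Sigma=\operatorname{diag}(pqv_d,\;p^2q^2).
\]

\begin{lem}\label{lem:clt}
Let $\phi=pf_1+qf_2$ and $\pi=qf_2/\phi-q$. The data can be coupled with an i.i.d.\ sample $\cZ$ of size $N$ from $\phi$ so that
\[
\frac1{\sqrt N}\Big(A-H_\pi(\cZ),\ Q-\sum_{yz\in\cT(\cZ)}\pi(y)\pi(z)\Big)\xrightarrow{D}N(0,\Sigma).
\]
\end{lem}

\begin{proof}
Take i.i.d.\ pairs $(X_i,Y_i)$ with marginals $f_1,f_2$ and $\P(X_i\ne Y_i)=\epsilon_N$. Independently, take i.i.d.\ labels with $\P(c_i=2)=q$. Let $Z_i$ be $X_i$ or $Y_i$ according to its label, and let $\cZ=\{Z_i\}$.

We first prove the claim for these random labels. Given $\cZ$, the $\xi_i$ are independent with means $\pi(Z_i)$, so the centerings in the lemma are the conditional means. Couple $\xi_i$ with a centered Bernoulli$(q)$ variable $\xi_i^0$ so that, given $\cZ$, the pairs are independent and differ with probability $|\pi(Z_i)|$. Because degrees are bounded, the conditional variances of $A(\xi)-A(\xi^0)$ and $Q(\xi)-Q(\xi^0)$ are $O(\sum_i|\pi(Z_i)|)=o_P(N)$.

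The conditional covariance of $(A(\xi^0),Q(\xi^0))$ is diagonal, with entries $pq\sum_i(\deg(i)-2)^2$ and $p^2q^2(N-1)$. Both variables are sums of bounded terms with a dependency graph of bounded degree. The central limit theorem for such sums \cite{CS} gives the claim. In particular, $A$ and $Q$ are $o_P(N)$.

To obtain the sample sizes $N_1$ and $N_2$, relabel a uniformly random subset $I$ of the over-represented class, of size $|\sum_i\xi_i|=O_P(\sqrt N)$. Keep the locations fixed for the moment. Then $A$ changes by $\pm\sum_{i\in I}(\deg(i)-2)$, and $Q$ changes by $\pm\sum_{i\in I}\sum_{j\sim i}\xi_j+O_P(1)$. The summands are bounded. Their totals over either class are bounded linear combinations of $A$, $Q$, $\sum_i\xi_i$ and $1$, so their class averages are $o_P(1)$. Both changes are therefore $o_P(\sqrt N)$.

Finally, for $i\in I$ replace $X_i$ by $Y_i$ or conversely, to match the new label. This moves $o_P(\sqrt N)$ points, so by (F1) it changes $A$ and $Q$ by $o_P(\sqrt N)$. The resulting data have the law of the original two samples.
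\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\ell=\log(f_2/f_1)$. Then $\pi=qe^\ell/(p+qe^\ell)-q$ is a function of $\ell$ with bounded derivatives, which vanishes at $0$ and has slope $pq$ there. It follows that $\phi$ and $g=\pi/\delta_N$ form a regular pair with envelope $C\omega^3$, uniformly in $N$. Moreover $\phi\to f_1$, $g\to pq\eta$ and $\nabla g\to pq\nabla\eta$ pointwise, and $\nabla\phi\to\nabla f_1$.

By Scheff\'e's lemma, H\"older's inequality and Assumption \ref{ass}(b), the functions $\phi^{1-2/d}\omega^k$ are uniformly integrable, with uniformly small tails. Hence $\Lambda(\phi,g)\to pqb$ and $\int g^2\phi\to p^2q^2J$. Theorem \ref{thm:degree} and Lemmas \ref{lem:basic} and \ref{lem:clt} now give
\begin{equation}\label{eq:AQ}
\frac{(A,Q)}{\sqrt N}=\zeta_N+\Big((pqc_db+o_P(1))N^{\frac12-\frac2d}\delta_N,\ (p^2q^2J+o_P(1))N^{\frac12}\delta_N^2\Big),
\end{equation}
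where $\zeta_N\xrightarrow{D}N(0,\Sigma)$.

In case (a) the second shift tends to zero, because $d>8$. The two limits then follow from \eqref{eq:T} and the description of the CF statistic. In general, the shift of $T_N/\sqrt N$ is
\[
-N^{\frac12-\frac2d}\delta_N\Big(pq(q-p)c_db+o_P(1)+(2p^2q^2J+o_P(1))N^{\frac2d}\delta_N\Big).
\]
Together with \eqref{eq:AQ}, this proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
By Lemma \ref{lem:basic}(b), the centerings in Lemma \ref{lem:clt} are $O_P(\delta_NN^{1-\frac1d})$ and $O_P(\delta_N^2N)$. Both are $o_P(\sqrt N)$ in case (a).

For (b), let $u(x)=\frac12\log(1+|x|^2)$. Assumption \ref{ass} holds with $\omega=C(1+u)$, and $\eta+2hu$ is constant. Since $\pi=pq\delta_N\eta+O(\delta_N^2\omega^2)$,
\[
H_\pi(\cZ)=-2pqh\delta_NH_u(\cZ)+O_P(\delta_N^2N).
\]
The sample $\cZ$ can be coupled with a sample from $f_1$ so that they differ in $O_P(\delta_NN)=O_P(N^{3/4})$ points. By (F1), \eqref{eq:Omega} and Lemmas \ref{lem:basic}(a) and \ref{lem:student},
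\[
H_u(\cZ)\le-cN^{1-\frac2d}+O_P(N^{\frac34+\gamma}).
\]
As $1-\frac2d>\frac34$, we have $hA\ge c\delta_NN^{1-2/d}\gg\sqrt N$ with probability tending to one, whereas $Q=O_P(\sqrt N)$. The result follows from \eqref{eq:T}.
\end{proof}

\section{The Student Distribution}\label{app:student}

\begin{lem}\label{lem:student}
Let $d\ge2$, $f\propto(1+|x|^2)^{-d}$ and $u=\frac12\log(1+|x|^2)$. Then $\E H_u(\cP_N)\le-cN^{1-\frac2d}$ for all large $N$.
\end{lem}

\begin{proof}
Stereographic projection maps $f$ to the uniform distribution on the sphere. The chordal distance between the images of $x$ and $y$ is $2|x-y|e^{-u(x)-u(y)}$. Let $\cT_0$ and $\cT_1$ be the MSTs of $\cP_N$ for the chordal and Euclidean distances. For a spanning tree $\cT$, put
\[
\mathcal L(\cT)=\sum_{xy\in\cT}\log|x-y|,\qquad \mathcal U(\cT)=\sum_{xy\in\cT}(u(x)+u(y)).
\]
Then $\cT_1$ minimizes $\mathcal L$ and $\cT_0$ minimizes $\mathcal L-\mathcal U$. Therefore
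\[
\mathcal U(\cT_0)-\mathcal U(\cT_1)\ge\mathcal L(\cT_0)-\mathcal L(\cT_1).
\]
Given the number of points, rotation invariance shows that the mean degree of a point in $\cT_0$ does not depend on its location. Thus $\E\,\mathcal U(\cT_0)=2\E\sum_{x\in\cP_N}u(x)+O(1)$. It remains to prove $\E(\mathcal L(\cT_0)-\mathcal L(\cT_1))\gtrsim N^{1-2/d}$. We do this by swapping nearly tied edges, in the spirit of \cite{ABL}.

Let $a=N^{-1/d}$ and fix a small $c_0>0$. Consider triples $(x,y,z)$ of points of $\cP_N$ such that:
\begin{itemize}
\item $1\le|x|\le2$, $a\le|x-y|\le2a$, and $D:=u(x)-u(y)\ge c_0a$;
\item $|z-x|,|z-y|\in[3a,4a]$, and $D/2<\log|x-z|-\log|y-z|<D$;
\item $B(x,10a)$ contains no other point.
\end{itemize}
The possible locations of $y$ have volume $\asymp a^d$. Those of $z$ form a thin layer of volume $\asymp a^{d+1}$ near the bisector of $xy$. The expected number of triples is therefore $\gtrsim Na$.

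For large $N$, the shortest chordal edge at $x$ is $xy$, and the shortest one leaving $\{x,y\}$ is $xz$. Both belong to $\cT_0$. Replacing $xz$ by $yz$ gives another spanning tree and lowers $\mathcal L$ by at least $c_0a/2$. Distinct triples are disjoint, so all these swaps can be made together. The expected gain is $\gtrsim Na^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}\label{app:degree}

From now on, $d\ge10^4$ and $d$ is large enough for \eqref{eq:MF} below. The numerical exponents are not optimized.

The \emph{clusters at level $r$} of a point set are the components of the graph joining points at distance less than $r$. Let $\lambda_c$ be the critical intensity of a homogeneous Poisson process at level $1$. The following estimate is proved in Appendix \ref{app:perc}.

\begin{ppn}\label{ppn:perc}
Let $n\ge1$ and $L=n^{0.74}$. Let $\lambda$ be a locally bounded intensity on $\R^d$ that is positive on $B_L$, with $|\nabla\log\lambda|\le1/L$ there. Add the origin to a Poisson process of intensity $\lambda$, and let $\cC$ be its cluster at level $1$.
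\begin{enumerate}
\item[(a)] Suppose $\lambda(0)\le n^{0.001}$. Outside an event of probability at most $Ce^{-n^c}$, the following holds: if $n\le|\cC|<2n$, then $\diam\cC\le n^{2/5}$ and at least half of the points $x\in\cC$ satisfy $\lambda(x)\le\lambda_c+n^{-0.483}$.
\item[(b)] If $\lambda(0)\le\lambda_c+n^{-0.483}$, then $\P(|\cC|\ge n)\lesssim n^{-0.483}$.
\end{enumerate}
\end{ppn}

\subsection{Decomposition into Mergers}

An edge $e=yz$ of $\cT(\cP_N)$ of length $r$ merges the level-$r$ clusters $\cC_y$ and $\cC_z$ of its endpoints. Define the \emph{size} of a cluster $\cC$ at level $r$ to be
\[
\max\{|\cC|,(\diam\cC/r)^{5/2}\},
\]
and let $s(e)$ be the smaller of the two sizes. The diameter is included so that a lower bound on the size can be verified by looking near $e$.

Run Kruskal's algorithm, with every point initially the \emph{root} of its own cluster. At each merger, the cluster of smaller size loses its root, which we call $o_e$. Ties are broken by i.i.d.\ uniform marks on the roots. The root of a cluster depends only on its own points and marks, and the rule is invariant under similarities. Every point except the final root $o$ is $o_e$ for exactly one edge, so
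\begin{equation}\label{eq:merge}
H_g(\cP_N)=\sum_{e=yz}Y_e-2g(o),\qquad Y_e=g(y)+g(z)-2g(o_e).
\end{equation}

Put
\[
a(y)=(Nf(y))^{-1/d},\qquad W=f^{-2/d}\omega^2,\qquad
\cB=\{f\ge N^{-9/d},\ \omega\le N^{1/d^2}\}.
\]
Note that $W\gtrsim1$ and $\int fW\lesssim1$. Call an oriented edge $(y,z)$ \emph{admissible} if $y\in\cB$ and $|z-y|\le a(y)\log N$. The moment bounds give $\int_{\cB^c}f\lesssim N^{-9/(4d)}$. By (F1) and (F2),
\begin{equation}\label{eq:inadm}
\E\,\#\{\text{inadmissible oriented edges}\}\lesssim N^{1-\frac9{4d}}.
\end{equation}

Let $L_N=N^{1/d-11/d^2}$, and let $n_1$ be the largest power of $2$ with $n_1^{0.74}\le L_N$. Then
\begin{equation}\label{eq:n1}
N^{2.001/d}\lesssim n_1^{1.483}\le N^{2.005/d}.
\end{equation}
Let $\cB'=\bigcup_{y\in\cB}B(y,1/\omega(y))$. If $x\in\cB'$ and $r\lesssim a(x)\log N$, then $r\omega(x)=o(1/L_N)$. Hence the rescaled intensity $w\mapsto Nf(x+rw)r^d$ satisfies the gradient condition of Proposition \ref{ppn:perc} for every $n\le n_1$. Also $rn_1^{2/5}\omega(x)=o(1)$. Below, $n$ and $m$ are powers of $2$.

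\subsection{Counting Large Mergers}

\begin{lem}\label{lem:count}
For $n<n_1$,
\[
\E\sum_{(y,z)\text{ admissible}}W(y)\mathbf 1\{n\le s(yz)<2n\}\lesssim Nn^{-1.483}.
\]
Moreover, $\E\,\#\{e:s(e)\ge n_1\}\lesssim Nn_1^{-1.483}$.
\end{lem}

\begin{proof}
Give each admissible $(y,z)$ the weight $W(y)$, and write $r=|z-y|$. When $n\le|\cC_y|<2n$, call $(y,z)$ \emph{$n$-typical} if $\diam\cC_y\le rn^{2/5}$ and at least half of the points $x\in\cC_y$ have $Nf(x)r^d\le\lambda_c+n^{-0.483}$. Otherwise call it \emph{$n$-atypical}.

The expected total weight of $n$-atypical edges is $O(Nn^{-10})$. To see this, apply the Mecke formula \cite{LP} to $(y,z)$. Where $Nf(y)r^d>n^{0.001}$, use (F2), which bounds the probability of an edge by $e^{-c(r/a(y))^d}$. Elsewhere use Proposition \ref{ppn:perc}(a), noting that $\cC_y$ is the level-$r$ cluster of $y$ in $\cP_N\cup\{y\}$.

Call an edge \emph{$n$-exceptional} if one of its orientations is inadmissible, or is $m$-atypical for some $m\in[n^{2/5}/2,n]$. We have $W\le N^{20/d^2}$ on $\cB$, and $W(z)\asymp W(y)$ for admissible $(y,z)$. By \eqref{eq:inadm} and \eqref{eq:n1}, both the expected number of $n$-exceptional edges and the expected weight of their admissible orientations are $O(Nn^{-1.483})$.

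If $e$ is not $n$-exceptional and $s(e)\ge n$, then both of its clusters have at least $n$ points. Indeed, a cluster with fewer points and size at least $n$ has diameter at least $rn^{2/5}$. It then has at least $n^{2/5}$ points, and makes $e$ $m$-atypical for an $m$ in the stated range.

Let $\mathcal M_n$ be the set of $n$-typical $(y,z)$ with $|\cC_y|+|\cC_z|\ge2n$. The clusters $\cC_y$ of distinct members of $\mathcal M_n$ are disjoint, since any later cluster containing one of them has at least $2n$ points. Define $r_n(x)$ by $Nf(x)r_n(x)^d=\lambda_c+n^{-0.483}$. Each of these clusters contains at least $n/2$ points $x\in\cB'$ such that $W(x)\asymp W(y)$ and the cluster of $x$ at level $r_n(x)$ has at least $n$ points. The Mecke formula and Proposition \ref{ppn:perc}(b) give
\[
\E\sum_{(y,z)\in\mathcal M_n}W(y)\lesssim\frac1n\int_{\cB'}NfW\,n^{-0.483}\lesssim Nn^{-1.483}.
\]
Every edge with $n\le s(e)<2n$ is $n$-exceptional or has an orientation in $\mathcal M_n$. This proves the first claim.

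For the second, it suffices to count mergers of two clusters that both have at least $n_1$ points. Each one reduces the number of such clusters by one. Hence there are no more of them than there are mergers creating such a cluster from two smaller ones. A merger of the latter kind involves a cluster with between $n_1/2$ and $n_1-1$ points. It is therefore $(n_1/2)$-exceptional or has an orientation in $\mathcal M_{n_1/2}$.
\end{proof}

For $n<n_1$, let $E_n$ be half the expected sum of $Y_{yz}$ over admissible $(y,z)$ with $n\le s(yz)<2n$. Since $|Y_e|\le4\Omega$, combining \eqref{eq:Omega}, \eqref{eq:merge}--\eqref{eq:n1} and Lemma \ref{lem:count} gives
\begin{equation}\label{eq:sumEn}
\E H_g(\cP_N)=\sum_{n<n_1}E_n+o(N^{1-\frac2d}).
\end{equation}

\subsection{A Summable Bound}

\begin{lem}\label{lem:dom}
For $n<n_1$, we have $|E_n|\lesssim N^{1-\frac2d}n^{-0.03}$.
\end{lem}

\begin{proof}
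Fix $y\in\cB$ and $z=y+v$ with $r=|v|\le a\log N$, where $a=a(y)$ and $\omega=\omega(y)$. Add $y$ and $z$ to the process. Let $\mathcal A_v$ be the event that they lie in different level-$r$ clusters, the smaller size being in $[n,2n)$. Write $P_v=\P(\mathcal A_v)$.

Explore the cluster of $y$, one ball of radius $r$ at a time, until it is exhausted or the part found has size at least $2n$. Do the same from $z$. This determines $\mathcal A_v$ and, on that event, $o_e$. The explored region $Z$ is a union of at most $4n$ balls, all within distance $Crn^{2/5}$ of $y$. On $\mathcal A_v$,
\[
Y_e=F_v+O(\omega r^2n^{4/5}),\qquad F_v:=\mathbf 1_{\mathcal A_v}\langle\nabla g(y),v-2(o_e-y)\rangle=O(\omega rn^{2/5}).
\]

For a bounded function $\varphi$, the variable
\[
M_\varphi=\exp\Big(\sum_{x\in\cP_N\cap Z}\varphi(x)-\int_Z(e^\varphi-1)Nf\Big)
\]
has mean $1$, as one sees by conditioning on one step at a time. Take $\varphi=\log(f(y)/f)$. Then $M=M_\varphi$ is the likelihood ratio, on the explored information, of the homogeneous process of intensity $Nf(y)$ against $\cP_N$. On $Z$ we have $|\varphi|\lesssim\omega rn^{2/5}$, and $\int_ZNf\lesssim n(r/a)^d$. Put
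\[
\vartheta=\omega rn^{9/10}(1+r/a)^{d/2}.
\]
If $\vartheta$ is below a small constant and $k=\pm1/\vartheta$, then
\[
M^k=M_{k\varphi}\exp\Big(\int_Z\big(e^{k\varphi}-1-k(e^\varphi-1)\big)Nf\Big)\le CM_{k\varphi}.
\]
Hence $\E e^{|\log M|/\vartheta}\le C$, and so $\|Mf(y)/f(z)-1\|_{20}\lesssim\vartheta$.

Under the homogeneous law, $\E F_v+\E F_{-v}=0$ by reflection through $y$. Subtract this term and apply H\"older's inequality. After pairing $v$ with $-v$, the contribution of $v$ to $Nf(z)\E[Y_e;\mathcal A_v]$ is at most
\[
CNf(y)\,\omega rn^{2/5}\,\vartheta\,P_v^{19/20}.
\]
The Taylor remainder obeys the same bound. If $\vartheta$ is not small, the bound holds without any cancellation.

By (F2), $P_v^{19/20}\le P_v^{9/10}e^{-c(r/a)^d}$. Integrating over $v$ and using H\"older's inequality again bounds the contribution of $y$ by
\[
CN^{-2/d}W(y)\,n^{13/10}\,\mathsf m(y)^{9/10},\qquad
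\mathsf m(y)=\int_{|v|\le a\log N}Nf(y+v)P_v\,dv.
\]
Lemma \ref{lem:count} says that $\int_\cB NfW\mathsf m\lesssim Nn^{-1.483}$. Since $\int NfW\lesssim N$, a last application of H\"older's inequality gives
\[
|E_n|\lesssim N^{1-\frac2d}n^{1.3-0.9\times1.483}\le N^{1-\frac2d}n^{-0.03}.\qedhere
\]
\end{proof}

\subsection{Completing the Proof}

Fix $n$, and allow the constants in the following expansions to depend on it. Place $y$ at the origin and measure lengths in units of $a$. Then $|v|\le\log N$, and $\mathcal A_v$ and $o_e$ depend only on the process in a centered ball $B$ of radius $C|v|$. The intensity on $B$ is $\exp(a\langle\nabla\log f(y),x\rangle+O(a^2\omega|x|^2))$.

Take the likelihood ratio on $B$ against a unit-rate process $\cP$, and multiply it by the intensity at $v$. Since $\int_Bx\,dx=0$, the product is
\[
1+a\Big\langle\nabla\log f(y),\ v+\sum_{x\in\cP\cap B}x\Big\rangle+O(a^2\omega^2\log^CN)
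\]
in $L^1$. Also, on $\mathcal A_v$,
\[
Y_e=a\langle\nabla g(y),v-2o_e\rangle+a^2\Big(\tfrac12\nabla^2g(y)[v,v]-\nabla^2g(y)[o_e,o_e]\Big)+O(a^3\omega\log^CN).
\]

Multiply these expansions, take the expectation on $\mathcal A_v$, and integrate over $v$. The term of order $a$ vanishes by reflection. By (F2), the terms of order $a^2$ converge as the range of $v$ increases to $\R^d$. By rotation invariance, their limit has the form
\[
a^2\big(\alpha_n\langle\nabla\log f(y),\nabla g(y)\rangle+\beta_n\Delta g(y)\big),
\]
where $\alpha_n$ and $\beta_n$ depend only on $n$ and $d$. All errors are $o(a^2\omega^2)$, because $a\omega\log^CN\to0$ uniformly on $\cB$.

Now integrate against $\frac12Nf(y)\,dy$ over $\cB$. Note that $\int_{\cB^c}fW\to0$, and that integration by parts gives $\int f^{1-2/d}\Delta g=-(1-\frac2d)\Lambda(f,g)$. Uniformly in $(f,g)$, we obtain
\[
N^{\frac2d-1}E_n=c_{d,n}\Lambda(f,g)+o(1),\qquad c_{d,n}=\tfrac12\big(\alpha_n-(1-\tfrac2d)\beta_n\big).
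\]

The pair $(f,u)$ of Lemma \ref{lem:student} is regular, and $\Lambda(f,u)<0$. Applying Lemma \ref{lem:dom} to it shows that $|c_{d,n}|\lesssim n^{-0.03}$. By \eqref{eq:sumEn} and Lemma \ref{lem:dom}, the expansion in Theorem \ref{thm:degree} holds with $c_d=\sum_nc_{d,n}$, the sum being over powers of $2$. Finally, Lemma \ref{lem:student} forces $c_d>0$. \qed

\section{Proof of Proposition \ref{ppn:perc}}\label{app:perc}

All clusters here are at level $1$. We may assume $n$ is large. Let $U(S)$ be the union of the unit balls centered at the points of $S$. By the Mecke formula, on the event that $\cC$ is finite it has density
\[
p_\lambda(S)=\exp\Big(-\int_{U(S)}\lambda\Big)\prod_{x\in S\setminus\{0\}}\lambda(x)
\]
with respect to the measure $dS=\sum_k\frac1{k!}dx_1\cdots dx_k$ on connected sets $S=\{0,x_1,\dots,x_k\}$.

\subsection{Subcritical Estimates}

Let $\tau_t(x)$ be the probability that two added points $0$ and $x$ are connected in a homogeneous Poisson process of intensity $\lambda_c-t$, and let $\chi_t=\int\tau_t$. We use the following consequence of \cite[Proposition 1.1(a), Theorems 1.2 and 1.3]{HHLM}. For every sufficiently large $d$ and all sufficiently small $t>0$,
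\begin{equation}\label{eq:MF}
|\widehat\tau_t(k)|\lesssim1+|k|^{-2},\qquad \frac1{2t}\le\chi_t\le\frac{1.0001}t.
\end{equation}
The constant in the upper bound on $t\chi_t$ given in \cite{HHLM} tends to $1$ as $d\to\infty$, which allows the value $1.0001$.

We also use the BK inequality \cite[Section 2]{HHLM} and the resulting tree-graph bound \cite{AN}. Three added points $y,y',w$ are connected with probability at most
\begin{multline}\label{eq:tree}
\lambda_c\int\tau_t(y-x)\tau_t(y'-x)\tau_t(w-x)\,dx\\
+\tau_t(y-y')\big(\tau_t(y-w)+\tau_t(y'-w)\big)+\tau_t(y-w)\tau_t(y'-w).
\end{multline}

\begin{lem}\label{lem:sub}
For all small $t$:
\begin{enumerate}
\item[(a)] $\int_{|x|>R}\tau_t\lesssim t^{-1}\exp(-cRt^{0.501})$ for all $R>0$, and $\int|x|^2\tau_t\lesssim t^{-2.002}$;
\item[(b)] $\int_{U(S)}(\tau_t+\tau_t*\tau_t)\lesssim n^{5/d}$ for every set $S$ of at most $2n$ points.
\end{enumerate}
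\end{lem}

\begin{proof}
(a) Let $|w|=t^{0.501}$ and $D(s)=\int(\cosh\langle w,x\rangle-1)\tau_s(x)\,dx$. Raise the intensity by $\epsilon$ and split a path at the new points. The BK inequality gives $\tau_{s-\epsilon}\le\sum_{k\ge0}\epsilon^k\tau_s^{*(k+1)}$, so
\[
0\le D(s-\epsilon)-D(s)\le\sum_{k\ge1}\epsilon^k\big((\chi_s+D(s))^{k+1}-\chi_s^{k+1}\big).
\]
Thus $D$ is Lipschitz wherever it is bounded, and $-D'\le D(2\chi_s+D)$ almost everywhere.

Fix a small $t_0$. Exponential decay in the subcritical phase \cite[Lemma 10.2]{Pen} gives $D(t_0)\lesssim|w|^2$. Let $s$ decrease from $t_0$ to $t$. As long as $D(s)\le0.001/s$, the bound \eqref{eq:MF} gives $-D'\le2.0012D/s$. Hence
\[
D(s)\lesssim|w|^2s^{-2.0012}\le t^{0.0008}/s.
\]
For small $t$ the condition therefore never fails, and $D(t)\le1/t$. Taking $w$ along each coordinate axis proves (a).

(b) The function $\Theta=\tau_t+\tau_t*\tau_t$ is nonnegative and radial, with $|\widehat\Theta(k)|\lesssim1+|k|^{-4}$. Testing against $e^{-|x|^2/r^2}$ gives $\int_{B_r}\Theta\lesssim r^4$ for $r\ge1$. A unit ball centered at distance $\rho\ge2$ from the origin has $\gtrsim\rho^{d-1}$ disjoint rotated copies in $B_{\rho+1}$. Its $\Theta$-mass is thus $O(\rho^{5-d})$. It follows that $\int_{U(S)}\Theta\lesssim r^4+nr^{5-d}$ for $r\ge 3$. Take $r=3n^{1/(d-1)}$.
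\end{proof}

\subsection{Finite Clusters in the Supercritical Region}

Assume $\lambda(0)\le n^{0.001}$. Put $t=n^{-1/2}$ and $\lambda'=\lambda_c-t$, and write $\tau=\tau_t$ and $\chi=\chi_t\asymp n^{1/2}$. Define
\[
\psi(x)=(\lambda(x)-\lambda')_+\min\{1,(2-2|x|/L)_+\},\qquad\Psi(S)=\int_{U(S)}\psi.
\]
The function $\psi$ has Lipschitz constant $O(n^{-0.739})$, and equals $(\lambda-\lambda')_+$ on $B_{L/2}$.

The next lemma says that a cluster of about $n$ points has little of its volume in the supercritical region. Step 1 adapts the principle that a finite cluster cannot have many contacts with large clusters; see Hermon and Hutchcroft \cite{HH}, and especially the sprinkling argument of Diskin et al.\ \cite[Section 2]{DERST}. Here the contacts are with subcritical clusters, so no estimate on the infinite cluster is needed.

\begin{lem}\label{lem:touch}
$\P(|\cC|<2n,\ \Psi(\cC)\ge n^{0.513})\lesssim e^{-n^c}$.
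\end{lem}

\begin{proof}
\emph{Step 1: an exponential inequality.} Split the process into independent parts $\cP^0$ and $\cP^1$, with intensities $\lambda_0=\min\{\lambda,\lambda'\}$ and $\lambda_1=\lambda-\lambda_0\ge\psi$. Add an independent Poisson process of \emph{ghosts}, with a constant intensity $\mu$ chosen below. Let $I$ be the union of those clusters $\mathcal K$ of $\cP^0$ for which $U(\mathcal K)$ contains a ghost. For a finite set $S$, define $I_S$ in the same way, using only the ghosts and the points of $\cP^0$ outside $U(S)$.

Consider finite connected sets $S\ni0$ with $S\setminus\{0\}\subset\cP^0\cup\cP^1$ such that:
\begin{itemize}
\item $U(S)$ contains no ghost and no point of $\cP^0\setminus S$;
\item $U(S)\setminus U(I_S)$ contains no point of $\cP^1\setminus S$.
\end{itemize}
For such a set, $I=I_S$ and $S\cap U(I)=\emptyset$. Therefore $S$ is the cluster of the origin in $\{0\}\cup\cP^0\cup(\cP^1\setminus U(I))$. In particular there is at most one such set. The Mecke formula and Jensen's inequality give
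\begin{equation}\label{eq:exp}
\begin{split}
1&\ge\int p_\lambda(S)\,e^{-\mu|U(S)|}\,\E\exp\Big(\int_{U(S)\cap U(I_S)}\lambda_1\Big)dS\\
&\ge\E\big[e^{\Gamma(\cC)-\mu|U(\cC)|};\ |\cC|<\infty\big],
\end{split}
\end{equation}
where $|U(S)|$ denotes volume and
\[
\Gamma(S)=\int_{U(S)}\psi(z)\,\P(z\in U(I_S))\,dz.
\]

Fix a deterministic $S$ with $|S|<2n$ and $\Psi:=\Psi(S)\ge n^{0.513}$. For $z\in U(S)$, let $\mathcal K_z$ be the union of the clusters of $\cP^0\setminus U(S)$ adjacent to $z$. Let $V_z$ be the volume of $U(\mathcal K_z)\setminus U(S)$. By \eqref{eq:tree}, $\E V_z^2\lesssim\chi^3$. Hence
\begin{equation}\label{eq:ghost}
\P(z\in U(I_S))=\E(1-e^{-\mu V_z})\ge\mu\E V_z-C\mu^2\chi^3.
\end{equation}

\emph{Step 2: the volumes $V_z$ are large.} We claim that
\begin{equation}\label{eq:cap}
\int_{U(S)}\psi(z)\,\E V_z\,dz\gtrsim\chi n^{-5/d}\Psi.
\end{equation}
Let $\ell=n^{0.251}$, and let $\epsilon=O(n^{-0.488})$ be $\ell$ times the Lipschitz constant of $\psi$. Put $\rho=(\psi-\epsilon)_+$. Then $\psi\ge\rho(y)$ on $B(y,\ell)$, and
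\[
\Psi':=\int_{U(S)}\rho\ge\Psi-Cn^{0.512}\ge\Psi/2.
\]
Let $\cP'\supset\cP^0$ be a homogeneous process of intensity $\lambda'$ that agrees with $\cP^0$ where $\psi>0$. For $w\in\R^d$, define three random variables:
\begin{itemize}
\item $X_w$ is the number of $y\in\cP'\cap U(S)$ connected to $w$ in $\cP'\cup\{w\}$;
\item $X'_w$ is the sum of $\rho(y)$ over those $y$ that are connected to $w$ inside $B(y,\ell)$;
\item $M_w$ is the largest term in that sum, or $0$ if there is none.
\end{itemize}
For every $\beta>0$,
\[
M_w\ge\beta X'_w-\beta^2X'_wX_w.
\]
Indeed, $X'_w\le M_wX_w$, and the right side is nonpositive when $\beta X_w>1$.

We have $\ell t^{0.501}=n^{0.0005}$. By the BK inequality and Lemma \ref{lem:sub}(a), connections that leave $B(y,\ell)$ contribute only $o(\chi)$ to $\chi$. Hence $\E\int X'_w\,dw\gtrsim\chi\Psi'$. Integrating \eqref{eq:tree} over $w$ and applying Lemma \ref{lem:sub}(b) to $S-y$ gives
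\[
\E\int X'_wX_w\,dw\lesssim\chi\Psi'+\chi\int_{U(S)}\int_{U(S)}\rho(y)(\tau+\tau*\tau)(y-y')\,dy'dy\lesssim\chi n^{5/d}\Psi'.
\]
Taking $\beta$ to be a small multiple of $n^{-5/d}$, we obtain $\E\int M_w\,dw\gtrsim\chi n^{-5/d}\Psi$.

Next we bound $M_w$ from above. If $w\in U(S)$, then $M_w\le\psi(w)$. If $w\notin U(S)$ and $M_w>0$, take a path that realizes $M_w$, and let $z$ be its last vertex in $U(S)$. The path lies where $\psi\ge M_w>0$, so its vertices other than $w$ belong to $\cP^0$. Thus either $|w-z|\le1$ or $w\in U(\mathcal K_z)\setminus U(S)$. Therefore
\[
\int M_w\,dw\le\Psi+\sum_{z\in\cP'\cap U(S)}\psi(z)(V_z+|B_1|).
\]
The variables $V_z$ depend only on the process outside $U(S)$. Taking expectations proves \eqref{eq:cap}, because $\chi n^{-5/d}\to\infty$.

\emph{Step 3: conclusion.} Let $\mu$ be a small multiple of $n^{-5/d}\chi^{-2}$. By \eqref{eq:ghost} and \eqref{eq:cap},
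\[
\Gamma(S)\gtrsim n^{-10/d}\chi^{-1}\Psi\gtrsim n^{0.012},
\]
while $\mu|U(S)|\lesssim1$. The lemma follows from \eqref{eq:exp}.
\end{proof}

\subsection{Proof of Part (a)}

Put
\[
R=n^{0.35}+\psi(0)n^{0.735},\qquad t'=n^{-0.44},\qquad\lambda''=\min\{\lambda,\lambda_c-t'\}.
\]
Since $\psi(0)\le n^{0.001}$, we have $R+1\le L/2$. We first show that $\cC$ stays in $B_R$.

Let $\widetilde p_\lambda$ be the density of the cluster of the origin in the process restricted to $B_{R+1}$. Let $\mathcal A$ be the collection of sets $S\subset B_{R+1}$ with $|S|<2n$, $\Psi(S)<n^{0.513}$ and $S\not\subset B_R$. The formula for the density gives the identity
\[
\widetilde p_\lambda(S)^2=\widetilde p_{\lambda''}(S)\,\widetilde p_{\lambda^2/\lambda''}(S)\exp\Big(\int_{U(S)\cap B_{R+1}}\frac{(\lambda-\lambda'')^2}{\lambda''}\Big).
\]
On $B_{R+1}$ we have $\lambda-\lambda''\le\psi+t'$ and $\psi\le\psi(0)+CRn^{-0.739}$. So for $S\in\mathcal A$ the exponent is at most
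\[
C\big(n^{0.12}+\psi(0)n^{0.513}+Rn^{-0.226}\big)=o(Rn^{-0.221}).
\]
By Lemma \ref{lem:sub}(a), $\int_{\mathcal A}\widetilde p_{\lambda''}\lesssim n\exp(-cRn^{-0.221})$. The Cauchy--Schwarz inequality now gives $\int_{\mathcal A}\widetilde p_\lambda\lesssim e^{-n^c}$.

Combine this with Lemma \ref{lem:touch} and a Poisson tail bound. Outside an event of probability $O(e^{-n^c})$, if $n\le|\cC|<2n$, then:
\begin{itemize}
\item $\Psi(\cC)<n^{0.513}$ and $\cC\subset B_R$;
\item no unit ball centered in $B_{L/2}$ contains more than $n^{0.002}$ points.
\end{itemize}
By the second property, the unit balls around any $k$ points of $\cC$ cover a volume $\gtrsim kn^{-0.002}$.

If $\psi(0)\ge n^{-0.38}$, the Lipschitz bound gives $\psi\ge\psi(0)/2$ on $B_{R+1}$. Then $\Psi(\cC)\gtrsim n^{0.618}$, a contradiction. Hence $\psi(0)<n^{-0.38}$ and $R\le2n^{0.355}$, which gives $\diam\cC\le n^{2/5}$.

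Finally, suppose $k$ points of $\cC$ have $\lambda>\lambda_c+n^{-0.483}$. On their unit balls, $\psi\ge n^{-0.483}/2$. Thus $kn^{-0.485}\lesssim n^{0.513}$, and $k=O(n^{0.998})<n/2$. \qed

\subsection{Proof of Part (b)}

We use the relative entropy method of Dewan and Muirhead \cite{DM}. Put $t=n^{-0.483}$. On $B_L$,
\[
\lambda(x)\le\lambda^+(x):=\lambda_c+t+C|x|/L.
\]
Let $P^+$ and $P^-$ be the laws of the cluster $S$ of the origin for processes on $B_L$ with intensities $\lambda^+$ and $\lambda^-=\lambda_c-t$. Let $\mathcal A$ be the increasing event that $|S|\ge n$ or $S\not\subset B_{L-1}$. Then $\P(|\cC|\ge n)\le P^+(\mathcal A)$. Markov's inequality and Lemma \ref{lem:sub}(a) give $P^-(\mathcal A)\lesssim n^{-0.517}$.

By the formula for the cluster density and the Mecke formula,
\begin{align*}
\mathrm{KL}(P^-\|P^+)&=\int_{B_L}P^-(x\in U(S))\Big(\lambda^-\log\frac{\lambda^-}{\lambda^+}+\lambda^+-\lambda^-\Big)dx\\
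&\lesssim\int\tau_t(x)\Big(t^2+\frac{|x|^2}{L^2}\Big)dx\lesssim t+t^{-2.002}n^{-1.48}\lesssim n^{-0.483}.
\end{align*}
Relative entropy dominates the squared Hellinger distance, so
\[
\sqrt{P^+(\mathcal A)}\le\sqrt{P^-(\mathcal A)}+\sqrt{\mathrm{KL}(P^-\|P^+)}.
\]
This proves (b). \qed

\end{document}
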